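\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The sharp power for small data scattering\\ of nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional quantum walks whose coin differs from a constant one by $O(|u|^{2m})$. For $1\le r\le2$, we prove that small data in $l^r$ scatter for every such coin if and only if $m>3/2$ and $m\ge 3r/2$. For $m<3r/2$ we construct a coin, smooth away from the origin and with the natural bounds on its derivatives, that carries arbitrarily small travelling solitons. At the borderline $(m,r)=(3/2,1)$ we construct a continuous coin for which arbitrarily small data supported at a single site do not scatter.
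\end{abstract}

\section{Introduction}

Quantum walks (QWs) are unitary evolutions in discrete space and time \cite{ABNVW,Meyer}. When the coin depends on the intensity of the state, one obtains nonlinear QWs, which model optical networks \cite{NPR} and nonlinear Dirac equations \cite{LKN}. This paper asks how weak the nonlinearity must be for all small solutions to behave linearly at large times.

We write $l^r=l^r(\Z;\C^2)$. The Euclidean norm on $\C^2$ and the operator norm of a matrix are denoted by $|\cdot|$, and inner products are linear in the first slot. For $u\in\C^2$ put $s(u)=(|u_1|^2,|u_2|^2)$, and for $s\in\R^2$ put $|s|=|s_1|+|s_2|$. Fix
\[
C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1,\quad 0<|a|<1 .
\]
Let $(Su)(x)=(u_1(x+1),u_2(x-1))$ and $U_0=SC_0$. Given a map $C_N:[0,\infty)^2\to U(2)$, which we call the (nonlinear) coin, the walk is
\begin{equation}\label{QW}
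u(t+1)=U_0\hat C_Nu(t),\quad u(0)=u_0,\qquad (\hat C_Nu)(x)=C_N(s(u(x)))\,u(x).
\end{equation}
It conserves the $l^2$ norm.

\begin{definition}
A solution $u$ \emph{scatters} if $\|u(t)-U_0^tu_+\|_{l^2}\to0$ as $t\to\infty$ for some $u_+\in l^2$. A coin has \emph{small data scattering in $l^r$} if there is $\delta>0$ such that all solutions with $\|u_0\|_{l^r}<\delta$ scatter.
\end{definition}

We measure the nonlinearity by the conditions
\begin{align}
&|C_N(s)-I|\le c_0|s|^m,\tag{H$_m$}\\
&C_N\in C^1\quad\text{and}\quad|\partial_{s_j}C_N(s)|\le c_0|s|^{m-1}\quad(j=1,2).\tag{D$_m$}
\end{align}
The nonlinear term then has degree $2m+1$. An example with $m\ge1$ is $C_N(s)=e^{i|s|^m}I$.

Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite{MSSSS} assumed both conditions and proved small data scattering in $l^2$ for $m=3$ and in $l^1$ for $m=2$. Maeda \cite{Maeda} treated walks with a bound state, again for $m\ge3$ in $l^2$. Explicit solitons were found in \cite{MSSSS2}, at amplitudes bounded away from zero. For lattices in continuous time, the Strichartz theory is due to Stefanov and Kevrekidis \cite{SK}, and Mielke and Patz \cite{MP} proved linear decay of small localized solutions for degrees greater than four. Fourier--Lebesgue data for the discrete Schr\"odinger equation are considered in \cite{Wang}. I know of no earlier result showing that the exponents in \cite{MSSSS} are, or are not, optimal.

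Our first theorem contains both results of \cite{MSSSS} and needs no regularity of the coin.

\begin{theorem}[Scattering]\label{thm:scat}
Let $m>3/2$ and $1\le r\le\min(2,2m/3)$. Every coin satisfying {\rm(H$_m$)} has small data scattering in $l^r$.
\end{theorem}

For instance, when $m=2$ the space $l^1$ can be enlarged to $l^{4/3}$. The next theorem shows that the bound $|s|^{3r/2}$ cannot be relaxed by any diverging factor, however many derivatives one controls.

\begin{theorem}[Small solitons]\label{thm:sol}
Let $1\le r\le2$, and let $g:(0,\infty)\to[1,\infty)$ satisfy $g(\sigma)\to\infty$ as $\sigma\to0$. There is a coin $C_N:\R^2\to U(2)$, smooth away from $0$ and equal to $I$ at $0$ and outside a bounded set, such that
\begin{equation}\label{symbol}
|\partial^\nu(C_N(s)-I)|\le c_\nu\, g(|s|)\,|s|^{3r/2-|\nu|}\qquad(s\ne0)
\end{equation}
for every multi-index $\nu$, and such that \eqref{QW} has travelling wave solutions $u^n(t,x)=e^{-i\Omega_nt}\Phi^n(x-v_nt)$ with
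\[
\|u^n(0)\|_{l^r}\to0\quad(n\to\infty),\qquad \inf_{t\ge0}\|u^n(t)\|_{l^\infty}>0 .
\]
None of the $u^n$ scatters.
\end{theorem}

With $g(\sigma)=1+|\log\sigma|$, this coin satisfies (H$_m$) and (D$_m$) for all $0<m<3r/2$, and it is $C^2$ if $r>4/3$. Only the pair $(m,r)=(3/2,1)$ remains. There scattering can fail even for data supported at one site. Let $\delta_{1,0}$ be the state equal to $(1,0)$ at $x=0$ and to zero elsewhere.

\begin{theorem}[The borderline power]\label{thm:end}
There are a continuous coin $C_N$, smooth away from $0$ and satisfying {\rm(H$_{3/2}$)}, and positive numbers $\varepsilon_n\to0$, such that the solution with $u_0=\varepsilon_n\delta_{1,0}$ does not scatter for any $n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $m>0$ and $1\le r\le2$. All continuous coins satisfying {\rm(H$_m$)} have small data scattering in $l^r$ if and only if
\[
m>3/2\quad\text{and}\quad m\ge3r/2 .
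\]
If $(m,r)\ne(3/2,1)$, the same equivalence holds for the class of coins satisfying both {\rm(H$_m$)} and {\rm(D$_m$)}.
\end{corollary}

\begin{remark}
The coin in Theorem \ref{thm:end} is not claimed to satisfy (D$_{3/2}$). I have not decided the single case $(m,r)=(3/2,1)$ under that additional hypothesis. Also, the counterexamples are coins built for the purpose. They show that the hypotheses are optimal, but a particular coin may scatter in a larger range.
\end{remark}

The exponent $3r/2$ comes from the inflection point of the dispersion relation. A packet of amplitude $A$ and width $\lambda^{-1}$ at that frequency disperses at the rate $\lambda^3$. The nonlinearity can balance this when $A^{2m}\gtrsim\lambda^3$, while the $l^r$ norm of the packet is about $A\lambda^{-1/r}$.

The proof of Theorem \ref{thm:scat} combines the linear estimates of \cite{MSSSS} with non-admissible space-time norms, a standard device for Schr\"odinger equations \cite{Kato}. Its case $r=1$ is the QW counterpart of \cite{MP}. The main work lies in the other two theorems. For Theorem \ref{thm:sol} we prescribe the wave and solve for the nonlinearity, as in the inverse method of Flach, Zolotaryuk and Kladko \cite{FZK}. The waves are lattice relatives of the embedded solitons of the third-order Schr\"odinger equation \cite{YA}. The points to be settled are exact unitarity, the bounds \eqref{symbol}, and the coexistence of infinitely many waves for one coin. For Theorem \ref{thm:end} we first amplify the Airy front of the solution and then catch part of it in an expanding well. Trapping by expanding potentials is known for Schr\"odinger equations; see \cite{Yafaev,SW}.

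Section 2 collects the linear estimates. Theorems \ref{thm:scat}, \ref{thm:sol} and \ref{thm:end} are proved in Sections 3, 4 and 5, respectively.

\section{Dispersive and Strichartz estimates}

We first normalize $C_0$. Substitute $u(t,x)=i^{-t}e^{i\kappa x}Dw(t,x)$, where $e^{i\kappa}=i\bar a/|a|$ and $D=\operatorname{diag}(-\bar ab/|ab|,1)$. This preserves the moduli of the components and the scattering property. It replaces $C_N$ by $D^{-1}C_ND$ and $C_0$ by the matrix $H$ below, with $|a|,|b|$ in place of $a,b$. So from now on
\[
U_0=SH,\qquad H=\begin{pmatrix}-a&b\\ b&a\end{pmatrix},\qquad a,b>0,\quad a^2+b^2=1 .
\]
Note that $H=H^*=H^{-1}$, and that $H\e=\e$ for $\e=2^{-1/2}(\sqrt{1-a},\sqrt{1+a})$.

We use the following results of \cite[Section 2]{MSSSS}, where $\langle t\rangle=(1+t^2)^{1/2}$:
\begin{gather}
\|U_0^tf\|_{l^\infty}\lesssim\langle t\rangle^{-1/3}\|f\|_{l^1},\qquad
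\|U_0^tf\|_{l^{4,\infty}}\lesssim\langle t\rangle^{-1/4}\|f\|_{l^1},\label{disp}\\
\|U_0^tf\|_{l^6_tl^\infty_x}\lesssim\|f\|_{l^2},\qquad
\Big\|\sum_{t\ge0}U_0^{-t}F(t)\Big\|_{l^2}\lesssim\|F\|_{l^{6/5}_tl^1_x}.\label{stz}
\end{gather}
By \eqref{disp} and density, every scattering solution tends to zero in $l^\infty$.

\begin{lemma}\label{lem:lr}
Let $4<k<\infty$, $1<r\le2$ and $3/p=1/r-1/k$. Then
\begin{equation}\label{lk}
\|U_0^tf\|_{l^k}\lesssim\langle t\rangle^{-\frac{k-1}{3k}}\|f\|_{l^1},\qquad
\|U_0^tf\|_{l^p_tl^k_x}\lesssim\|f\|_{l^r}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{disp} and $\|f\|_{l^k}\lesssim\|f\|_{l^{4,\infty}}^{4/k}\|f\|_{l^\infty}^{1-4/k}$. It shows that the sublinear map $f\mapsto(\|U_0^tf\|_{l^k})_{t\ge0}$ is of weak type $(1,p_1)$, where $3/p_1=1-1/k$. By \eqref{stz}, conservation of the $l^2$ norm and H\"older's inequality, it is of strong type $(2,p_2)$, where $3/p_2=1/2-1/k$. Since $p_2>p_1>1$ and $p_2>2$, the Marcinkiewicz theorem gives the second bound.
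\end{proof}

We also need to describe $U_0$ near the inflection point. With $\hat w(\xi)=\sum_xe^{-ix\xi}w(x)$, the symbol of $U_0$ is $\hat U_0(\xi)=\operatorname{diag}(e^{i\xi},e^{-i\xi})H$. Its eigenvalues $e^{-i\omega(\xi)}$ and $-e^{i\omega(\xi)}$ are distinct, where
\[
\omega(\xi)=\arcsin(a\sin\xi)=a\xi-\beta\xi^3+O(\xi^5),\qquad \beta=ab^2/6 .
\]
Let $\Pi(\xi)$ be the orthogonal projection onto the first eigenspace. It is smooth in $\xi$, and $\Pi(0)$ is the projection onto $\e$. The quantity
\[
\alpha(w)=\langle\hat w(0),\e\rangle=\sum_x\langle w(x),\e\rangle
\]
satisfies $\alpha(U_0w)=\alpha(w)$. Finally, let
\[
\mathcal A(y)=\frac1{2\pi}\int_\R e^{i(y\xi+\beta\xi^3)}d\xi .
\]
This is a rescaled Airy function. It is smooth and real, and it takes negative values. The next lemma is a form of the Airy asymptotics in \cite{ST}.

\begin{lemma}\label{lem:airy}
Let $w$ be supported on finitely many even sites, and let $L>0$. As $t\to\infty$, uniformly for $|x-at|\le Lt^{1/3}$ with $x+t$ even,
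\[
t^{1/3}(U_0^tw)(x)=2\alpha(w)\,\mathcal A\big((x-at)t^{-1/3}\big)\,\e+o(1).
\]
\end{lemma}

\begin{proof}
Since $\hat U_0(\xi+\pi)=-\hat U_0(\xi)$, the second spectral projection is $\Pi(\xi+\pi)$. As $\hat w$ is $\pi$-periodic, for $x+t$ even we get
\[
(U_0^tw)(x)=\frac1\pi\int_{-\pi}^\pi e^{i(x\xi-t\omega(\xi))}\Pi(\xi)\hat w(\xi)\,d\xi .
\]
On $[-\pi,\pi]$ we have $a-\omega'(\xi)\gtrsim\xi^2$ and $|\omega''(\xi)|\lesssim|\xi|$. If $M$ is large in terms of $L$, the phase therefore has derivative $\gtrsim t\xi^2$ on $|\xi|\ge Mt^{-1/3}$. One integration by parts bounds the contribution of this region by $O(t^{-1/3}M^{-2})$. In the remaining region rescale $\xi$ by $t^{-1/3}$, let $t\to\infty$, and then let $M\to\infty$.
\end{proof}

For a Schwartz function $f$ on $\R$, with $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, define
\[
(Ef)(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ix\xi}\hat f(\xi)\Pi(\xi)\e\,d\xi\quad(x\in\Z),\qquad
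\mathcal D=a\partial_x+\beta\partial_x^3 .
\]

\begin{lemma}\label{lem:env}
We have $\|Ef\|_{l^2}\le\|f\|_{L^2}$ and, for $n\in\Z$,
\[
\|Ef-f\e\|_{l^2}\lesssim\|f'\|_{L^2},\qquad
\|U_0^nEf-Ee^{-n\mathcal D}f\|_{l^2}\lesssim|n|\,\|f^{(5)}\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Use Plancherel's theorem with $|\Pi(\xi)\e-\e|\lesssim|\xi|$ and $|\omega(\xi)-a\xi+\beta\xi^3|\lesssim|\xi|^5$. The part $f_>$ of $f$ with frequencies outside $[-\pi,\pi]$ satisfies $\|f_>\|_{l^2(\Z)}\lesssim\|f_>\|_{H^1}\lesssim\|f'\|_{L^2}$.
\end{proof}

\section{Scattering}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
If $\|u_0\|_{l^r}\le1$, then $|u(t,x)|\le\|u_0\|_{l^2}\le1$. So we may assume $3/2<m\le3$. Since the spaces $l^r$ increase with $r$, we may also assume $r=2m/3$. Put
\[
k=2m+1\in(4,7],\qquad p=\frac{3k(k-1)}{2k+1}.
\]
Then
\begin{equation}\label{exps}
\frac3p=\frac1r-\frac1k,\qquad 1+\frac1p=\frac{k-1}{3k}+\frac kp,\qquad 1<\frac pk\le\frac65 .
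\end{equation}
The function $F(t)=(\hat C_N-I)u(t)$ satisfies $\|F(t)\|_{l^1}\le c_0\|u(t)\|_{l^k}^k$ and
\begin{equation}\label{duh}
u(t)=U_0^tu_0+\sum_{t'=0}^{t-1}U_0^{t-t'}F(t').
\end{equation}
Let $X_T=(\sum_{t=0}^T\|u(t)\|_{l^k}^p)^{1/p}$ and $X_{-1}=0$. Apply \eqref{lk}, and then the Hardy--Littlewood--Sobolev inequality in time, which is allowed by \eqref{exps}. We obtain
\[
X_T\le B\|u_0\|_{l^r}+BX_{T-1}^k
\]
with $B=B(a,m,c_0)$. If $\|u_0\|_{l^r}$ is small, induction gives $X_T\le2B\|u_0\|_{l^r}$ for all $T$. Hence $F\in l^{p/k}_tl^1_x\subset l^{6/5}_tl^1_x$. Applying \eqref{stz} to the tails of the series $\sum_tU_0^{-t}F(t)$ shows that it converges in $l^2$. By \eqref{duh}, $U_0^{-t}u(t)$ converges in $l^2$.
\end{proof}

\section{Small solitons}

For real $v,\Omega$ and $\Phi:\R\to\C^2$, define
\[
(\mathcal T\Phi)(y)=e^{-i\Omega}H\big(\Phi_1(y-v-1),\ \Phi_2(y-v+1)\big).
\]
The function $u(t,x)=e^{-i\Omega t}\Phi(x-vt)$ solves \eqref{QW} provided that
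\begin{equation}\label{tw}
\mathcal T\Phi(y)=C_N(s(\Phi(y)))\,\Phi(y)\qquad(y\in\R).
\end{equation}
On the open quadrant we use the coordinates $|s|$ and
\[
q(s)=\log\frac{(1-a)s_2}{(1+a)s_1}.
\]

\begin{lemma}\label{lem:one}
There are $\Lambda>1$, $\lambda_0\in(0,1)$ and smooth skew-Hermitian matrix functions $M_0,M_1$ on $\R\times[0,\lambda_0]$, vanishing when the first variable is outside $[\Lambda^{-1},\Lambda]$, with the following property. For $0<\lambda\le\lambda_0$ there exist $v,\Omega,\Phi$ such that, for all $y$ and with $s=s(\Phi(y))$,
\begin{enumerate}
\item[\rm(i)] $\mathcal T\Phi(y)=\exp\big(\lambda^3[M_0(|s|,\lambda)+q(s)M_1(|s|,\lambda)]\big)\Phi(y)$;
\item[\rm(ii)] $\Lambda^{-1}e^{-2\lambda|y|}\le|s|\le\Lambda e^{-2\lambda|y|}$;
\item[\rm(iii)] $|q(s)|\le\Lambda\lambda$, and $|q(s)|\ge\lambda$ whenever $|s|\le\Lambda^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $\lambda$ is small and $z=\lambda y$. The functions of $y$ that we construct are smooth functions of $(z,\lambda)$ up to $\lambda=0$, and $O(\lambda^j)$ denotes $\lambda^j$ times such a function.

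\emph{Step 1. Linear tails.} Let $K>0$ be a constant, to be fixed in Step 3, and let $\xi_\pm=\lambda(K\pm i)$. Define real numbers $v,\Omega$ by $\omega(\xi_+)=\Omega+v\xi_+$. By conjugation the same identity holds for $\xi_-$, and
\begin{equation}\label{vO}
a-v=\beta(3K^2-1)\lambda^2+O(\lambda^4),\qquad\Omega=O(\lambda^3).
\end{equation}
To a scalar function $\phi$ associate
\[
G(y)=e^{-i\Omega}\phi(y-v-1)+a\phi(y),\qquad\Phi^0=(\phi,G/b).
\]
A direct computation, using $a^2+b^2=1$, shows that $H(\mathcal T\Phi^0-\Phi^0)$ has first component zero, and that
\begin{gather}
\mathcal T\Phi^0(y)-\Phi^0(y)=b^{-1}e^{-i\Omega}(L\phi)(y-v)\,(b,a),\label{res}\\
(L\phi)(y)=e^{-i\Omega}\phi(y-v)-e^{i\Omega}\phi(y+v)+a\phi(y+1)-a\phi(y-1).\notag
\end{gather}
For $\phi=e^{i\xi_\pm y}$ we have $L\phi=2i(a\sin\xi_\pm-\sin\omega(\xi_\pm))\phi=0$, so $\mathcal T\Phi^0=\Phi^0$.

\emph{Step 2. The moduli.} Choose a smooth even function $h>0$ that is a multiple of $e^{-2|z|}$ for $|z|\ge1$, and such that the smooth function $-h'(z)/z$ is positive on $\R$. Set
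\[
\rho_1(y)=\int_{y+v}^{y+1}h(\lambda y')\,dy',\qquad \rho_2(y)=\int_{y-1}^{y+v}h(\lambda y')\,dy'.
\]
Splitting the interval $[y-1,y+1]$ at $y-v$ and at $y+v$ gives
\begin{equation}\label{cons}
\rho_1(y-v-1)+\rho_2(y-v+1)=\rho_1(y)+\rho_2(y).
\end{equation}
Thus any $\Phi$ with $|\Phi_j|^2=\rho_j$ satisfies $|\mathcal T\Phi|=|\Phi|$ exactly.

\emph{Step 3. The phases.} Let $R=\sqrt{\rho_1}$. We define $\Delta(y)\in(0,\pi)$ by
\begin{equation}\label{Delta}
4aR(y)R(y-v-1)\sin^2\frac{\Delta(y)}2=\big(R(y-v-1)+aR(y)\big)^2-b^2\rho_2(y).
\end{equation}
To see that this is possible, note that
\begin{align*}
\rho_1(y)&=(1-v)\big(h+\tfrac{1+v}2\lambda h'\big)+O(\lambda^2),\\
\rho_1(y-v-1)&=(1-v)\big(h-\tfrac{1+v}2\lambda h'\big)+O(\lambda^2),\\
\rho_2(y)&=(1+v)\big(h-\tfrac{1-v}2\lambda h'\big)+O(\lambda^2),
\end{align*}
with $h,h'$ evaluated at $z$. On the right side of \eqref{Delta}, the terms containing no derivative of $h$ add up to $2(1+a)(a-v)h$, and the terms of first order cancel. The terms of second order are multiples of $\lambda^2h''$ and $\lambda^2h'^2/h$, with coefficients depending only on $a$ and $v$. By \eqref{vO}, the right side equals
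\[
\lambda^2h(z)\big[2(1+a)\beta(3K^2-1)+B(z)\big]+O(\lambda^3),
\]
where $B$ is even, bounded and independent of $K$. Fix $K$ so large that the bracket is at least $1$. Then $\Delta=\lambda d(z,\lambda)$, where $d$ is smooth and $d(\cdot,0)$ is even.

For $\pm z\ge3/2$ we claim that
\begin{equation}\label{tail}
\Delta=\Omega+(1+v)K\lambda .
\end{equation}
There $\rho_1,\rho_2$ are multiples of $e^{\mp2\lambda y}$, and for such functions \eqref{cons} determines the ratio $\rho_2/\rho_1$. The squared moduli of the components of the exponential solution in Step 1 also satisfy \eqref{cons}, so they have the same ratio. This says exactly that the right side of \eqref{tail} solves \eqref{Delta}. In particular, one smallness condition on $\lambda$ works for all $z$.

Now put
\[
\phi=Re^{i\theta},\qquad\theta(y)=\frac1{1+v}\int_0^y\Big(\Delta\big(y'+\tfrac{1+v}2\big)-\Omega\Big)dy'.
\]
By the midpoint rule, $\Omega+\theta(y)-\theta(y-v-1)=\Delta(y)+O(\lambda^3)$. Since $\Delta=O(\lambda)$, \eqref{Delta} gives $|G|^2=b^2\rho_2+O(\lambda^4)$. Hence
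\[
\Phi:=\big(\phi,\ \sqrt{\rho_2}\,G/|G|\big)=\Phi^0+O(\lambda^4).
\]
By \eqref{tail}, $\phi$ is a multiple of $e^{i\xi_\pm y}$ on each tail, and $\Phi=\Phi^0$ there. Therefore $\Psi:=\mathcal T\Phi$ equals $\Phi$ for $|z|\ge2$. Also $|\Psi|=|\Phi|$ everywhere.

\emph{Step 4. The coin along the wave.} Let $\phi_0(z)$ be the value of $\phi$ at $\lambda=0$. It never vanishes, and $\phi_0(-z)=\overline{\phi_0(z)}$ because $h$ and $d(\cdot,0)$ are even. By Taylor's formula and \eqref{vO},
\[
L\phi=\lambda^3(ic_1\phi_0+c_2\phi_0'+c_3\phi_0''')+O(\lambda^4)
\]
with real constants $c_j$. So \eqref{res} yields
\[
\Psi-\Phi=\lambda^3\ell(z)\phi_0(z)\,(b,a)+O(\lambda^4),\qquad
\Phi=\phi_0(z)\big(1,\tfrac{1+a}b\big)+O(\lambda),
\]
where $\ell(-z)=-\overline{\ell(z)}$. The two constant vectors here have inner product $(1+a)/b\neq0$. Thus $|\Psi|=|\Phi|$ forces $\Re\ell=0$, and consequently $\ell$ is even.

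Regard $\Phi,\Psi$ as columns, write $w^\perp=(-\bar w_2,\bar w_1)$, and set
\[
W=|\Phi|^{-2}\big(\Psi\Phi^*+\Psi^\perp(\Phi^\perp)^*\big).
\]
This matrix is unitary, maps $\Phi$ to $\Psi$, and equals $I$ for $|z|\ge2$. In the leading term of $W-I$ the factor $|\phi_0|^2$ cancels, leaving $\lambda^3\ell(z)$ times a constant matrix. Hence $W=\exp(\lambda^3M(z,\lambda))$, where $M$ is smooth, skew-Hermitian and zero for $|z|\ge2$, and where $M(\cdot,0)$ is even.

\emph{Step 5. The coin as a function of $s$.} Along the wave,
\[
|s|=\int_{-1}^1h(z+\lambda\tau)\,d\tau,\qquad q(s)=\lambda Q(z,\lambda),\qquad Q(z,0)=-\frac{h'(z)}{h(z)} .
\]
On each tail $Q$ is constant and equal to $\pm2+O(\lambda)$. This gives (ii) and (iii) for large $\Lambda$.

Split $M=M^{\rm e}+M^{\rm o}$ and $Q=Q^{\rm e}+Q^{\rm o}$ into even and odd parts in $z$. Then $M^{\rm o}=O(\lambda)$, and $Q^{\rm o}/z$ is smooth and positive. Therefore
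\[
\tilde M_1=\frac{M^{\rm o}}{\lambda Q^{\rm o}},\qquad\tilde M_0=M^{\rm e}-\lambda Q^{\rm e}\tilde M_1
\]
are smooth, even in $z$, and zero for $|z|\ge2$. They satisfy $M=\tilde M_0+q(s)\tilde M_1$.

By Whitney's theorem \cite{Whitney}, a smooth function of $(z,\lambda)$ that is even in $z$ is a smooth function of $(z^2,\lambda)$. This applies to $\tilde M_0$, $\tilde M_1$ and $|s|$. By the choice of $h$, the derivative of $|s|$ with respect to $z^2$ is negative, including at $z=0$. So $\tilde M_j=M_j(|s|,\lambda)$ with smooth $M_j$, which vanish for small $|s|$. We cut them off above the maximal value of $|s|$ and enlarge $\Lambda$ if necessary. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Starting from $\lambda_0$, choose $\lambda_1>\lambda_2>\cdots$ inductively, and put $A_n=\lambda_n^{1/r}/n$ and $A_0=1$. We take $\lambda_n$ so small that
\[
2\Lambda\lambda_n\le\lambda_{n-1},\qquad\Lambda A_n^2<\Lambda^{-1}A_{n-1}^2,\qquad
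g\ge n^6\lambda_{n-1}^{-n}\ \text{ on }(0,\Lambda A_n^2].
\]
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$. On the open quadrant define
\[
X_n(s)=\lambda_n^3\,\chi\Big(\frac{q(s)}{\lambda_{n-1}}\Big)
\Big[M_0\Big(\frac{|s|}{A_n^2},\lambda_n\Big)+q(s)M_1\Big(\frac{|s|}{A_n^2},\lambda_n\Big)\Big],
\]
and extend it by zero. The $X_n$ are smooth and have disjoint compact supports. Set $C_N=\exp(\sum_{n\ge1}X_n)$.

On the support of $X_n$ we have $|q|\le1$ and $|s|\sim A_n^2$, so $\lambda_n^3\lesssim n^6|s|^{3r/2}$. Since $q$ is homogeneous of degree zero, on this support
\[
|\partial^\nu(C_N-I)|\le c_\nu\lambda_n^3\lambda_{n-1}^{-|\nu|}|s|^{-|\nu|}
\le c_\nu'\,n^6\lambda_{n-1}^{-|\nu|}|s|^{3r/2-|\nu|}.
\]
This gives \eqref{symbol} for $n\ge|\nu|$. The finitely many other $n$ only affect the constant.

Let $\Phi^n=A_n\Phi$, where $\Phi$ comes from Lemma \ref{lem:one} with $\lambda=\lambda_n$, and let $s=s(\Phi^n(y))$.
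\begin{itemize}
\item For $j<n$ we have $X_j(s)=0$, because $|s|\le\Lambda A_n^2<\Lambda^{-1}A_j^2$.
\item For $j>n$ we have $X_j(s)=0$ as well. Indeed, if $|s|\le\Lambda A_j^2$, then (iii) gives $|q(s)|\ge\lambda_n\ge\lambda_{j-1}$, so the cutoff vanishes.
\item In $X_n(s)$ the cutoff equals $1$, by (iii).
\end{itemize}
Thus (i) is equation \eqref{tw} for $\Phi^n$. Finally, (ii) gives $\|u^n(0)\|_{l^r}\lesssim A_n\lambda_n^{-1/r}=1/n$ and $\|u^n(t)\|_{l^\infty}\gtrsim A_n$ for all $t$. So $u^n$ does not scatter.
\end{proof}

\section{The borderline power}

To prove Theorem \ref{thm:end} we first study controlled walks
\begin{equation}\label{ctrl}
u(t+1)=U_0W(t)u(t),
\end{equation}
where $W(t)$ is multiplication by matrices $W(t,x)\in U(2)$ that we are free to choose, subject to $|W-I|\lesssim|u|^3$. At the end we realize these matrices as values of one coin. All solutions in this section are finitely supported at each time and vanish for $x+t$ odd.

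The first lemma increases $|\alpha|$ by a fixed factor. The idea is to rotate the phase of a negative lobe of the Airy function, which reduces the cancellation in the sum defining $\alpha$.

\begin{lemma}[Amplification]\label{lem:amp}
For every $\alpha_0>0$ there is $\gamma>0$ with the following property. Let $w$ be supported on finitely many even sites, with $|\alpha(w)|\ge\alpha_0$. For all large $T$ there are $T'>T$ and a real function $V(t,x)$, $T\le t<T'$, such that the solution of \eqref{ctrl} with $W=e^{iV}$ and $u(T)=U_0^Tw$ satisfies
\[
|V(t,x)|\le|u(t,x)|^3,\qquad|\alpha(u(T'))|\ge(1+\gamma)|\alpha(w)| .
\]
\end{lemma}

\begin{proof}
Dividing by $\alpha(w)$, we may assume $\alpha(w)=1$, provided we prove $|V|\le\alpha_0^3|u|^3$. It suffices to check this for $x+t$ even, since at the other sites $V$ can be reset to zero without changing $u$.

Choose a compact interval $J$ on which $\mathcal A\le-c_1<0$, and a nonzero smooth real function $\chi$ supported in $J$ with $|\chi|\le1$. Let $\eta=\min(1,\alpha_0^3c_1^3)$. For a small $\tau>0$, put $T'=T+\lfloor\tau T\rfloor$ and
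\[
V(t,x)=\eta T^{-1}\chi(y),\qquad y=(x-at)T^{-1/3}.
\]
Implicit constants below depend only on $a$, $J$ and $\chi$. Terms $o(1)$ refer to $T\to\infty$ with $w,\tau,\eta$ fixed.

Let $u_L(t)=U_0^tw$ and $F=(e^{iV}-1)u$, so that
\begin{equation}\label{duh2}
u(t)-u_L(t)=\sum_{t'=T}^{t-1}U_0^{t-t'}F(t').
\end{equation}
Call $(t,x)$ active if $T\le t<T'$, $y\in J$ and $x+t$ is even. At active points Lemma \ref{lem:airy} gives
\begin{equation}\label{uL}
T^{1/3}u_L=2\mathcal A(y)\e+O(\tau)+o(1),\qquad T^{1/3}\Im u_L=o(1).
\end{equation}
Since $\|V(t)\|_{l^1}\lesssim T^{-2/3}$, \eqref{disp} and \eqref{duh2} bound $\|u(t)-u_L(t)\|_{l^\infty}$ by a constant times $\tau^{2/3}\sup|u|$, the supremum being over earlier active points. For small $\tau$, induction on $t$ shows that at all active points
\begin{equation}\label{uact}
T^{1/3}u=2\mathcal A(y)\e+O(\tau^{2/3})+o(1).
\end{equation}
Thus $|u|\ge c_1T^{-1/3}$ there, which proves the required bound on $V$.

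Next,
\[
\alpha(u(t+1))-\alpha(u(t))=\alpha(F(t))=i\langle u(t),V(t)\e\rangle+O(T^{-2}).
\]
By \eqref{uL}, $\Im\langle u_L(t),V(t)\e\rangle=o(T^{-1})$. Summing in $t$ and using \eqref{duh2}, we get
\begin{equation}\label{gain}
\Re\alpha(u(T'))=1-\sum_{T\le t'<t<T'}\Im\big\langle F(t'),U_0^{t'-t}V(t)\e\big\rangle+o(1).
\end{equation}
We have $\|F(t')\|_{l^2}\lesssim\eta T^{-7/6}$ and $\|\partial_x^jV(t)\|_{L^2}\lesssim\eta T^{-5/6-j/3}$. Lemma \ref{lem:env} and the bound $\|e^{-n\mathcal D}f-f(\cdot-an)\|_{L^2}\le\beta|n|\|f'''\|_{L^2}$ therefore give
\[
\|U_0^{t'-t}V(t)\e-V(t')\e\|_{l^2}\lesssim\eta T^{-5/6}(\tau+T^{-1/3}).
\]
By \eqref{uact} and a Riemann sum over sites of spacing two,
\[
\Im\langle F(t'),V(t')\e\rangle=\eta^2T^{-2}\Big(\int\chi^2\mathcal A\,dy+O(\tau^{2/3})+o(1)\Big).
\]
The sum in \eqref{gain} has $(\tau^2/2+o(1))T^2$ terms, so
\[
\Re\alpha(u(T'))=1+\frac{\eta^2\tau^2}2\Big(-\int\chi^2\mathcal A\,dy+O(\tau^{2/3})\Big)+o(1).
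\]
Since $\int\chi^2\mathcal A<0$, we may fix $\tau$ small, independently of $w$, and take $\gamma=-\frac{\eta^2\tau^2}8\int\chi^2\mathcal A\,dy$.
\end{proof}

We now build the expanding well. Choose $y_0$ so large that $(y+y_0)^2-2-y/(3\beta)\ge1$ on $\R$, and define
\[
\varphi=Re^{i\theta},\qquad R(y)=e^{-(y+y_0)^2/2},\qquad
\theta'(y)=\Big(\frac{(y+y_0)^2-2-y/(3\beta)}3\Big)^{1/2}.
\]
Then $\varphi$ is a Schwartz function, and
\[
\Re\Big[\bar\varphi\Big(-\frac\varphi6-\frac y3\varphi'+\beta\varphi'''\Big)\Big]
=\Big(-\frac{yR^2}6+\beta\Big(RR''-\frac{R'^2}2-\frac32R^2\theta'^2\Big)\Big)'=0 .
\]
Hence $-\varphi/6-y\varphi'/3+\beta\varphi'''=iP\varphi$ with a real smooth function $P$. All derivatives of $P$ grow at most polynomially. Fix $y_1\in\R$ such that
\[
\kappa_1:=\frac1{2\pi}\int_\R e^{i(y_1\xi+\beta\xi^3)}\overline{\hat\varphi(\xi)}\,d\xi\ne0 .
\]
This is possible because, as a function of $y_1$, the integral is the inverse Fourier transform of a nonzero Schwartz function. For $t\ge T\ge3$ put
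\[
y=\frac{x-at-y_1T^{1/3}}{t^{1/3}},\qquad\psi(t,x)=t^{-1/6}\varphi(y),\qquad
P_t(x)=t^{-1}P(y),
\]
and let $\psi_t=E\psi(t,\cdot)$. Then $(\partial_t+\mathcal D)\psi=iP_t\psi$. By Plancherel's theorem, for finitely supported $w$,
\begin{equation}\label{pair}
\langle U_0^tw,\psi_t\rangle=\frac1{2\pi}\int_{-\pi}^\pi e^{-it\omega(\xi)}\langle\Pi(\xi)\hat w(\xi),\e\rangle\overline{\hat\psi(t,\xi)}\,d\xi .
\end{equation}
Taking $t=T$, rescaling $\xi$ by $T^{-1/3}$ and using dominated convergence, we find
\begin{equation}\label{overlap}
T^{1/6}\langle U_0^Tw,\psi_T\rangle\to\kappa_1\alpha(w)\qquad(T\to\infty).
\end{equation}

The potential $P_t$ may be larger than we are allowed to use. We simply switch it off where that happens, by the feedback rule
\begin{equation}\label{rule}
V(t,x)=\begin{cases}P_t(x)&\text{if }|y|\le\log t\text{ and }|P_t(x)|\le|u(t,x)|^3,\\0&\text{otherwise.}\end{cases}
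\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
There is a constant $C_*$ such that the following holds for all $T\ge3$. Let $u$ solve \eqref{ctrl}, with $u(0)$ supported at the origin and $\|u(0)\|_{l^2}\le1$. Suppose that $|\langle u(T),\psi_T\rangle|\ge C_*T^{-1/6}$, and that $|W(t,x)-e^{iV(t,x)}|\le2^{-t}$ for $t\ge T$, with $V$ given by \eqref{rule}. Then $\|u(t)\|_{l^\infty}\to0$, but $u$ does not scatter.
\end{lemma}

\begin{proof}
By scaling, $\|(\partial_t+\mathcal D)(P_t\psi)\|_{L^2}\lesssim t^{-2}$. Applying Duhamel's formula on $[t,t+1]$, first to $\psi$ and then to $P_t\psi$, gives
\[
e^{\mathcal D}\psi(t+1)=\psi(t)+iP_t\psi(t)+O_{L^2}(t^{-2}).
\]
By Lemma \ref{lem:env},
\[
U_0^{-1}\psi_{t+1}=\psi_t+iP_t\psi(t)\e+O_{l^2}(t^{-4/3}),\qquad\psi_t=\psi(t)\e+O_{l^2}(t^{-1/3}).
\]
Let $\mu(t)=\langle u(t),\psi_t\rangle$, so that $\mu(t+1)=\langle W(t)u(t),U_0^{-1}\psi_{t+1}\rangle$. We have $|V|\lesssim t^{-1}(\log t)^c$ for some $c$, and $W=I+iV+O(t^{-3/2})$. Since $\|u(t)\|_{l^2}\le1$,
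\[
\mu(t+1)-\mu(t)=i\big\langle(V-P_t)u(t),\psi(t)\e\big\rangle+O(t^{-5/4}).
\]
The sites with $|y|>\log t$ contribute $O(t^{-5/4})$, by the Cauchy--Schwarz inequality and the Gaussian decay of $\varphi$. At every other site with $V\ne P_t$ we have $V=0$ and $|u|<|P_t|^{1/3}$. These sites contribute at most
\[
\sum_x|P_t(x)|^{4/3}|\psi(t,x)|\lesssim t^{-4/3}\,t^{-1/6}\,t^{1/3}=t^{-7/6}.
\]
Thus $|\mu(t+1)-\mu(t)|\le C_1t^{-7/6}$, with $C_1$ independent of $T$ and $u$. Summing gives $|\mu(t)-\mu(T)|\le7C_1T^{-1/6}$. With $C_*=7C_1+1$ we obtain
\[
|\mu(t)|\ge T^{-1/6}\qquad\text{for all }t\ge T .
\]
On the other hand, \eqref{pair} gives $|\langle U_0^tw,\psi_t\rangle|\lesssim t^{-1/6}\|w\|_{l^1}$. As $\psi_t$ is bounded in $l^2$, density shows that $\langle U_0^tu_+,\psi_t\rangle\to0$ for every $u_+\in l^2$. So $u$ does not scatter.

Finally, $u(t)$ is supported in $|x|\le t$, and $V(t)$ is supported on $O(t^{1/3}\log t)$ sites. Hence, for $t\ge T$,
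\[
\|(W(t)-I)u(t)\|_{l^1}\le\|V(t)\|_{l^2}+2^{-t}\sqrt{2t+1}\lesssim t^{-3/4}.
\]
Duhamel's formula and \eqref{disp} give $\|u(t)\|_{l^\infty}=O(t^{-1/12})$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
We construct controlled walks $u^1,u^2,\dots$ one after another, so that no nonzero value of $s(u^n(t,x))$ occurs twice. At each stage, let $\mathcal N$ be the countable set of all numbers $|u^j_i(t,x)|^2$ produced so far.

Choose $\varepsilon_n\in(0,1/n)$ with $\varepsilon_n^2\notin\mathcal N$, and let $u^n(0)=\varepsilon_n\delta_{1,0}$. Then $\alpha_0:=\alpha(u^n(0))>0$. Apply Lemma \ref{lem:amp} repeatedly with this $\alpha_0$, evolving freely in between. After each application, the next $w$ is $U_0^{-T'}u(T')$. After finitely many steps we have $|\kappa_1\alpha(w)|>C_*$. By \eqref{overlap}, we obtain a time $T$, a real function $V$ on $0\le t<T$, and a solution $\tilde u$ of \eqref{ctrl} with $W=e^{iV}$ and $\tilde u(0)=u^n(0)$, such that
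\[
|V|\le|\tilde u|^3,\qquad|\langle\tilde u(T),\psi_T\rangle|>C_*T^{-1/6}.
\]

We now define $u=u^n$ recursively. Use this $V$ for $t<T$, and the rule \eqref{rule} for $t\ge T$. Let $0<\epsilon<1$ be small. Where $u(t,x)=0$, put $W=e^{iV}$. At the finitely many other sites at time $t$, taken one at a time, put $W=e^X$. Here $X$ is a skew-Hermitian matrix with
\[
|X-iV(t,x)I|\le\min\big(\epsilon2^{-t},|u(t,x)|^3\big),
\]
chosen so that the two numbers $|(HWu(t,x))_i|^2$, $i=1,2$, are positive, different from each other, and not in $\mathcal N$. Such an $X$ exists. Indeed, the allowed matrices $W$ fill a neighbourhood of $e^{iV}I$ in $U(2)$, so the first number ranges over a nondegenerate interval while the sum of the two stays fixed. We then add both numbers to $\mathcal N$.

As $\epsilon\to0$, we have $u(t)\to\tilde u(t)$ for $t\le T$. Since $V$ is nonzero at only finitely many points with $t<T$, for small $\epsilon$ we still have $|V|\le2|u|^3$ and $|\langle u(T),\psi_T\rangle|\ge C_*T^{-1/6}$. Thus $|X|\le3|u|^3$ at all times. By Lemma \ref{lem:trap}, $u^n$ tends to zero in $l^\infty$ and does not scatter.

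The numbers chosen at time $t$ are exactly the nonzero coordinates of $s(u^n(t+1,\cdot))$. Hence the points $s(u^n(t,x))$, for the triples $(n,t,x)$ with $u^n(t,x)\ne0$, are pairwise distinct. Enumerate them as $s^j$, with associated matrices $X_j$, so that $|X_j|\le3|s^j|^{3/2}$. For each $\sigma>0$ only finitely many satisfy $|s^j|\ge\sigma$. This is because $\|u^n(t)\|_{l^\infty}\le\varepsilon_n\to0$, each $u^n(t)$ has finite support, and $\|u^n(t)\|_{l^\infty}\to0$ as $t\to\infty$.

We may therefore choose smooth functions $0\le\chi_j\le1$ with disjoint supports, such that $\chi_j(s^j)=1$ and $\chi_j(s)=0$ for $|s-s^j|\ge|s^j|/2$. Set
\[
C_N(s)=\exp\Big(\sum_j\chi_j(s)X_j\Big).
\]
The sum is locally finite away from the origin, so $C_N$ is smooth there. Moreover $|C_N(s)-I|\le9|s|^{3/2}$, so $C_N$ is continuous and satisfies (H$_{3/2}$). Since $C_N(s^j)=e^{X_j}$, every $u^n$ solves \eqref{QW} for this coin.
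\end{proof}

\end{document}
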